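# Necessary and Sufficient Conditions for Vanishing Vertex Corrections in the Anderson Lattice with Crystal-Electric-Field Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conductivity of an Anderson lattice with crystal-electric-field (CEF) levels in the local approximation. For every magnetic space group, position of the ions, set of CEF levels and current direction, we decide whether vertex corrections vanish for all models of that symmetry. They vanish at all frequencies exactly when the CEF states carry no operator that transforms like the current component. The dc condition is strictly weaker. Such operators may exist if they are multiples of the identity, and a single Kramers doublet is also protected by the product of inversion and time reversal. With one spin-conserving $f$ orbital per cell, the dc corrections vanish for any hybridization, without spatial or time-reversal symmetry. Necessity is proved by constructing a model with a correction in every remaining case.

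## I. Introduction

In many heavy-fermion materials the magnetic ion does not sit at a centre of inversion. CePt$_3$Si has no such centre, and in CeRh$_2$As$_2$ and UTe$_2$ it lies between the ions. The hybridization of a CEF level then has no definite parity. Transport in the local approximation, or dynamical mean-field theory (DMFT) [1], is nevertheless usually computed from the Kubo bubble alone.

For one band this is justified by Khurana's argument [2], whose counterpart for alloys is due to Velický [3]. Anders and Cox [4] extended it to the Anderson lattice with CEF levels, for an inversion-symmetric lattice and hybridizations of equal parity. Dang et al. [5] noted that a correction requires a local vector to which the field can couple. Vučičević and Žitko proved the cancellation for the Hubbard model in a magnetic field [6] and for the Emery model [7]. Recently Valentinis [8] gave point-group criteria for general vertices, and Matsumoto and Koretsune [9] used a threefold axis in the Haldane–Hubbard model.

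All of these are sufficient conditions, and they do not distinguish the dc response from the optical one. Corrections are known to occur in particular models, such as the disordered Rashba gas [10]. For multiband DMFT they have been argued to disappear at low energy, where one band suffices [11].

Here we give conditions that are both necessary and sufficient, and show that they differ for the optical and the dc conductivity. The sufficiency of the optical condition is the familiar selection rule behind Refs. [4,5,8,9]. The new results are the dc condition and the necessity of both conditions. The dc argument uses a Ward identity. Its closest precedent is in alloy theory, where such an identity lowers the dimension of the static vertex problem by one [12].

## II. Theory

The primitive cell of a three-dimensional crystal contains ions $s$ and finitely many conduction orbitals. Ion $s$ has $N_s\ge2$ CEF states, spin included, with projector $P_s$. We put $P=\sum_sP_s$ and $N=\sum_sN_s$. The Hamiltonian is

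$$H=\sum_k\psi_k^\dagger h(k)\psi_k+\sum_{\rm ions}H_{\rm int}.\tag{1}$$

The smooth matrix $h(k)$ contains the CEF energies, the conduction bands, the hybridization and any $f$–$f$ hopping. $H_{\rm int}$ acts on the CEF states of one ion and conserves their occupation $\hat n$. The choice $H_{\rm int}=\frac U2\hat n(\hat n-1)$ with $U\to\infty$ includes the model of Ref. [4].

We also allow the usual thermostat of steady-state DMFT [13]. This is a local reservoir that adds $-i\gamma P$ to the retarded self-energy, with $\gamma\ge0$. We set $\hbar$ and the charge to one, measure energies from the chemical potential, and give currents per cell.

The orbitals are pointlike and the Bloch phases contain their positions. A uniform vector potential then enters through $h(k-A)$, and the velocity along $e$ is $v_e=\partial_eh=e\cdot\nabla_kh$.

A matrix is called *local* if it is block diagonal in the ions and zero on the conduction orbitals. With $\int_k$ the zone average, we write

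$$\langle F\rangle=\sum_s\int_kP_sF(k)P_s .$$

The matrix $h$ is periodic up to conjugation with the phases of the orbital positions. Determinants and on-site blocks are therefore periodic, and their $k$-derivatives average to zero.

A *symmetry type* consists of a magnetic space group, the positions of the ions, and the double-valued representation on their CEF states. Let $K$ be the space group modulo its unitary translations. Each $g\in K$ has a spatial part $R_g$. It acts by an operator $u_g$ that is unitary ($\epsilon_g=1$) or antiunitary ($\epsilon_g=-1$), with

$$u_gh(k)u_g^{-1}=h(\epsilon_gR_gk).\tag{2}$$

If $K$ contains the product of inversion and time reversal, we call it $\theta$. It satisfies $\theta^2=-1$.

A *model* of the given type is any symmetric choice of conduction orbitals, $h$, $H_{\rm int}$, $\gamma$ and temperature $1/\beta$, together with a DMFT solution that shares the symmetry.

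**The local approximation:**

The lattice Green's function is $G(k,z)=[z-h(k)-\Sigma(z)]^{-1}$, with $\Sigma$ local. To first order in a uniform field the current has two parts. The bubble, including the diamagnetic term, is the response at frozen $\Sigma$. The vertex correction is the current produced by the induced change $\delta\Sigma$, which is local and the same in every cell. At Matsubara frequency $\nu$ it is

$$j_e^{\rm vc}=\frac1\beta\sum_\omega{\rm tr}\,\big[B_e(i\omega,i\omega+i\nu)\,\delta\Sigma(i\omega+i\nu,i\omega)\big],\tag{3}$$

where

$$B_e(z,z')=\langle G(z)\,v_e\,G(z')\rangle\tag{4}$$

is the current loop. The change $\delta\Sigma$ solves the linearized DMFT equations, which sum the local ladder. To show that a correction vanishes we need only its existence.

The dc conductivity is defined by the stationary state at first order in a constant field [13], in which $\delta\Sigma$ depends on one frequency. For dc statements we assume that $G^R(k,\omega)$ is square integrable over the zone for almost every $\omega$. This excludes undamped Bloch states. We write $B^{AR}_e(\omega)=\langle G^Av_eG^R\rangle$, and similarly for the other combinations.

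**Two identities for the lattice Green's function:**

Let $\Gamma=\frac i2(\Sigma^R-\Sigma^A)\ge0$. Without any symmetry,

$$B_e^{RR}=B_e^{AA}=0,\qquad{\rm tr}\,[\Gamma B_e^{AR}]=0.\tag{5}$$

To prove this, put $G_\eta=[(G^R)^{-1}+i\eta]^{-1}=G^R(1+i\eta G^R)^{-1}$ for $\eta>0$. The Hermitian part of $iG^R$ is nonnegative, so $\|G_\eta\|\le\|G^R\|$. The limit $\eta\to0$ may therefore be taken inside all the zone averages below.

The first identity follows from $G_\eta v_eG_\eta=\partial_eG_\eta$ and its adjoint.

For the second, note that $G_\eta^{-1}$ has a positive definite imaginary part. Its principal logarithm thus has a smooth, periodic trace, and

$$\int_k{\rm tr}\,v_eG_\eta=-\int_k\partial_e\,{\rm tr}\ln G_\eta^{-1}=0 .$$

Subtract the complex conjugate and use $G_\eta-G_\eta^\dagger=-2iG_\eta(\Gamma+\eta)G_\eta^\dagger$. This gives $\int_k{\rm tr}[(\Gamma+\eta)G_\eta^\dagger v_eG_\eta]=0$, and $\eta\to0$ completes the proof.

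Now let $f$ be the Fermi function, and write a stationary change of the self-energy as

$$\delta\Sigma^<=f\,(\delta\Sigma^A-\delta\Sigma^R)+i\Lambda .$$

The local Hermitian matrix $\Lambda(\omega)$ measures the departure from equilibrium. The Keldysh equation gives $\delta G^<=f(\delta G^A-\delta G^R)+iG^R\Lambda G^A$. By the first identity in (5), the first term carries no current. The dc correction is therefore

$$j_e^{\rm vc}=\int\frac{d\omega}{2\pi}\,{\rm tr}\,[B_e^{AR}(\omega)\Lambda(\omega)].\tag{6}$$

**Example: one orbital with a hybridization of mixed parity:**

Take one $f$ orbital of energy $E_f$, one band $\varepsilon_k$, and a spin-independent hybridization $V_k$. With $D(z)=(z-E_f-\Sigma)(z-\varepsilon_k)-|V_k|^2$, the loop for each spin is

$$B_e=\int_k\frac{|V|^2\partial_e\varepsilon+(z'-\varepsilon)V^*\partial_eV+(z-\varepsilon)V\partial_eV^*}{D(z)D(z')}.$$

Time reversal makes $\varepsilon$, $|V|$ and $D$ even in $k$, which leaves

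$$B_e(z,z')=i(z'-z)\int_k\frac{{\rm Im}\,(V^*\partial_eV)}{D(z)D(z')}.\tag{7}$$

For $V=V_{\rm even}+iV_{\rm odd}$ the numerator is $V_{\rm even}\partial_eV_{\rm odd}-V_{\rm odd}\partial_eV_{\rm even}$. The parity argument of Ref. [4] thus fails. Yet the prefactor vanishes in the dc limit, where $z$ and $z'$ approach the same real frequency from opposite sides. The optical and dc responses need different criteria.

**Vertex corrections in transport:**

A *local vector* is a linear map $e\mapsto M(e)$ into the local matrices such that

$$u_gM(e)u_g^{-1}=M(R_ge)\quad\text{for all unitary }g\in K.\tag{8}$$

The local vectors depend only on the symmetry type and can be read off from character tables.

**Theorem.** *Fix a symmetry type and a direction $e$.*

*(a) The vertex correction to the current along $e$ vanishes at all frequencies in every model of this type if and only if $M(e)=0$ for every local vector $M$.*

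*(b) The dc correction along $e$ vanishes in every model of this type if and only if at least one of the following holds:*

- *(b1) $M(e)$ is a multiple of $P$ for every local vector $M$.*
- *(b2) $N=2$ and $\theta\in K$.*

*(c) If one spin component is conserved and there is one $f$ orbital per cell, the dc correction vanishes in all directions. No other symmetry is required.*

Antiunitary symmetries play no role in (a), and enter (b) only through (b2). For an ion at an inversion centre whose levels have equal parity, (8) gives $M(e)=M(-e)=0$. This recovers the result of Ref. [4].

**Proof that the conditions are sufficient:**

For unitary $g$ we have $u_gG(k)u_g^{-1}=G(R_gk)$ and $u_gv_e(k)u_g^{-1}=v_{R_ge}(R_gk)$. Hence $e\mapsto B_e(z,z')$ is a local vector. Under the condition in (a) the loop vanishes, and so do (3) and (6).

Next suppose that $B_e^{AR}(\omega)=bP$ for some number $b$. Then (5) gives $b\,{\rm tr}\,\Gamma=0$. If ${\rm tr}\,\Gamma>0$, this means $b=0$. Otherwise $\Gamma=0$, so $G^A=G^R$ and $B_e^{AR}=B_e^{RR}=0$. In both cases (6) vanishes. This proves sufficiency of (b1).

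It also proves (c). The derivation of (5) applies to each spin block separately, and in each block the loop is a number.

For (b2) we eliminate the conduction orbitals. For almost all $k$ and $\omega$,

$$PG^Av_eG^RP=G^A_{ff}\,(\partial_et_\omega)\,G^R_{ff},$$

where

$$t_\omega=h_{ff}+h_{fc}(\omega-h_{cc})^{-1}h_{cf},\qquad G^R_{ff}=(\omega-t_\omega-\Sigma^R)^{-1}.$$

The matrices $t_\omega(k)$, $\Gamma$ and $\Sigma^R+\Sigma^A$ are Hermitian $2\times2$ matrices that commute with $\theta$. By Kramers' theorem they are multiples of the identity. Then $B_e^{AR}$ is one too, and the preceding argument applies.

Two extensions follow directly.

- Since $B_e^{AR}$ vanishes at each $\omega$, the correction to the dc heat current also vanishes. For local interactions it is (6) with an extra factor $\omega$ [14].
- Statement (c) persists in a uniform magnetic field of rational flux. Magnetic translations make the loop equal on all ions of the magnetic cell, and (5) then sets it to zero. This extends the dc part of Ref. [6] to arbitrary conduction bands.

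**Proof of necessity at finite frequency:**

Let $M(e)\neq0$ for some local vector. We construct a model with $\gamma=0$ and no $f$–$f$ hopping that has a correction for any given $U\in(0,\infty]$. It is a crystal of decoupled molecules, each consisting of one ion and its ligands. DMFT is exact for such a crystal, also in a field.

If $K$ has an antiunitary element $a$, the map $M\mapsto u_aM(R_a^{-1}\,\cdot\,)u_a^{-1}$ is an antilinear involution on the local vectors. Its fixed points span them. We may thus assume that (8) holds for all $g\in K$.

*The molecule.* Consider ion $s$, placed at the origin, with site group $S$. Put $M_s=P_sM$. On two copies $|1\rangle,|2\rangle$ of its CEF space define

$$\tilde r(e')=\begin{pmatrix}0&M_s(e')\\M_s(e')^\dagger&0\end{pmatrix}.$$

We realize $\tilde r$ with pointlike orbitals by a Naimark dilation. Choose $\ell>\max_{|e'|=1}\|\tilde r(e')\|$. For each $g\in S$, each Cartesian unit vector $e_i$ and each sign, place a copy of the doubled space at $\pm3\ell R_ge_i$. Define

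$$W_{g,i,\pm}=\frac{1\pm\tilde r(R_ge_i)/\ell}{6|S|}>0 .$$

These matrices sum to one, so $\psi\mapsto(W_{g,i,\pm}^{1/2}\psi)$ embeds the doubled space isometrically in the ligand space. The embedding commutes with $S$. It compresses the position operator $r_{e'}$ to

$$\sum_{g,i,\pm}\pm3\ell\,(e'\cdot R_ge_i)\,W_{g,i,\pm}=\tilde r(e').$$

We identify $|1\rangle,|2\rangle$ with their images and take, with $V>0$,

$$h=E_0+\sqrt2V-V\big(|f\rangle\langle1|+|1\rangle\langle2|+{\rm h.c.}\big),\qquad H_{\rm int}=\tfrac U2\hat n(\hat n-1).$$

The hopping acts as the identity on the CEF index $\alpha$. The space group carries this molecule to the equivalent ions, and we treat each orbit of ions in the same way.

*The ground state.* The lowest level of $h$ is $E_0$, with eigenvectors

$$\phi_\alpha=\big(\tfrac12|f\rangle+\tfrac1{\sqrt2}|1\rangle+\tfrac12|2\rangle\big)\otimes|\alpha\rangle .$$

Every state of $m\ge2$ electrons in this level has a component with the ion multiply occupied. For $U>0$ the lowest $m$-electron energy therefore exceeds $mE_0$ by a positive amount independent of $E_0$. For small negative $E_0$, the ground states are the $N_s$ one-electron states $\phi_\alpha$.

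The velocity is $v=i[h,r_e]$, and $P_sr_e=0$. Hence

$$\langle\phi_{\alpha'}|v|\phi_\alpha\rangle=0,\qquad P_sv\phi_\alpha=-\tfrac{iV}2M_s(e)|\alpha\rangle .\tag{9}$$

*The comparison.* At zero temperature we Laplace transform the imaginary-time current correlation, with variable $y>0$. The exact function and the bubble are

$$\chi=\frac1{N_s}\sum_\alpha\langle v\phi_\alpha|(y+h-E_0)^{-1}|v\phi_\alpha\rangle,\qquad
\chi^{\rm bub}=\frac1{N_s^2}\sum_{\alpha\alpha'}\langle\Psi_{\alpha\alpha'}|\mathcal R_U|\Psi_{\alpha\alpha'}\rangle .$$

Here $\Psi_{\alpha\alpha'}=v\phi_\alpha\wedge\phi_{\alpha'}$, and $\mathcal R_U=(y+H-2E_0)^{-1}$ acts on two-electron states. The bubble has this form because its hole line removes $\phi_\alpha$, while its particle line adds $v\phi_\alpha$ to an independently averaged ground state $\phi_{\alpha'}$.

By the first relation in (9), replacing $\mathcal R_U$ by $\mathcal R_0$ turns $\chi^{\rm bub}$ into $\chi$. Let $Q$ project on double occupancy of the ion. The resolvent identity gives

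$$\chi-\chi^{\rm bub}=\frac1{N_s^2}\sum_{\alpha\alpha'}\langle\Psi_{\alpha\alpha'}|\mathcal R_0Q\,(U^{-1}+Q\mathcal R_0Q)^{-1}Q\mathcal R_0|\Psi_{\alpha\alpha'}\rangle .\tag{10}$$

The inverse is taken on the range of $Q$. It is positive definite there, also for $U=\infty$. Every ion thus makes a nonnegative contribution. As $y\to\infty$,

$$y\,Q\mathcal R_0\Psi_{\alpha\alpha'}\to-\tfrac{iV}4\,M_s(e)|\alpha\rangle\wedge|\alpha'\rangle .$$

On an ion with $M_s(e)\ne0$ this is nonzero for some $\alpha,\alpha'$, because $N_s\ge2$. Hence (10) is positive for large $y$.

Both spectra consist of finitely many lines, and at zero temperature neither has a line at zero frequency. Some line at positive frequency therefore has different weights in the two. The line positions do not depend on $\beta$, and the weights are real analytic in $\beta$. The optical conductivity consequently differs from the bubble at all temperatures except possibly isolated ones. This completes (a).

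**Proof of necessity in the dc limit:**

Suppose that (b1) and (b2) both fail. We use no conduction orbitals, a symmetric hopping $h=\lambda t(k)$, a reservoir with $\gamma>0$, and $H_{\rm int}=\frac U2\hat n(\hat n-1)$. The reservoir makes the expansions in $\lambda$ and $U$ regular. We show that the term of order $U^2$ in (6) is nonzero.

*Step 1: the hopping.* Define the Hermitian local matrices

$$C_2(e)=\tfrac i2\langle[t,\partial_et]\rangle,\qquad C_3(e)=\langle t\,(\partial_et)\,t\rangle=-\tfrac13\langle[t,[t,\partial_et]]\rangle .$$

The last equality uses $\langle\partial_et^3\rangle=0$. We claim that one of them is nonzero for some symmetric $t$.

Take a local vector for which $Z=M(e)$ is not a multiple of $P$. Decompose $M$ under Hermitian conjugation and under the involution used above. We may then assume that $M$ is Hermitian and that

$$u_gM(e')u_g^{-1}=\epsilon_g^{\,p}M(R_ge')\quad\text{for all }g\in K,$$

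with $p=2$ or $p=3$.

Let $\mathcal J$ be the set of Hermitian $N\times N$ matrices commuting with $\theta$, or of all Hermitian matrices if $\theta\notin K$. In the first case $N\ge4$, since (b2) fails, and $\mathcal J$ consists of the quaternionic Hermitian matrices of size at least two. In both cases only multiples of the identity commute with all of $\mathcal J$. Choose $X\in\mathcal J$ with $[X,Z]\ne0$, and set

$$p=2:\quad Y=i[Z,X],\quad Y_2=i[X,Y];\qquad\qquad p=3:\quad Y=Z,\quad Y_3=[X,[X,Y]].$$

If $\theta\in K$, then $\theta Z\theta^{-1}=-(-1)^pZ$, so $Y\in\mathcal J$. Cyclicity of the trace gives

$${\rm tr}\,ZY_p={\rm tr}\,[X,Z]^\dagger[X,Z]>0 .$$

Now take a small ball around a generic $k$. Its images under $K$ and the reciprocal lattice are disjoint, except that $\theta$ maps each image to itself. On the ball put $t=a(k)X+b(k)Y$, with real smooth functions $a,b$ supported inside it. Extend $t$ to the images by (2), and set it to zero elsewhere.

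After an integration by parts, the ball contributes $(\xi\cdot e')\langle Y_p\rangle$ to $C_p(e')$. For $p=2$ we have $\xi=\int_ka\nabla b$. For $p=3$ we have $\xi=-\frac12\int_ka^2\nabla b$, up to terms quadratic in $b$. The image under $g$ contributes $\epsilon_g^p\,(\xi\cdot R_g^{-1}e')\,u_g\langle Y_p\rangle u_g^{-1}$. Summing over the images,

$${\rm tr}\,ZC_p(e)=c\,{\rm tr}\,[M(\Pi\xi)Y_p],\qquad\Pi=\sum_{g\in K}(R_ge)(R_ge)^T,$$

where $c=\frac12$ if $\theta\in K$ and $c=1$ otherwise.

The vector $e$ lies in the range of $\Pi$. Choosing $b$ linear on the support of $a$ produces any $\xi$, so we can make $\Pi\xi$ a positive multiple of $e$. Scaling $b$ down makes the quadratic terms negligible. Then ${\rm tr}\,ZC_p(e)>0$, which proves the claim.

*Step 2: the loop.* At $U=0$, $G=(\zeta-\lambda t)^{-1}$ with $\zeta=\omega\pm i\gamma$. Expanding (4) and using $\langle\partial_et^m\rangle=0$ gives

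$$B_e=-i\lambda^2\frac{\zeta'-\zeta}{(\zeta\zeta')^2}C_2+\lambda^3\,\frac{(\zeta'^2-\zeta^2)C'-\frac12(\zeta-\zeta')^2C_3}{(\zeta\zeta')^3}+O(\lambda^4),$$

where $C'=\frac12\langle[t^2,\partial_et]\rangle$.

If some symmetric $t$ has $C_2(e)\ne0$, we use it and take $p=2$ from now on. Otherwise $C_2(e)$ also vanishes for every $t+\mu t^2$, and the term linear in $\mu$ shows that $C'=0$. Step 1 then supplies a $t$ with $C_3(e)\neq0$, and we take $p=3$. In both cases, to leading order in $\lambda$,

$$B_e^{AR}=(-1)^{p+1}B_e^{RA}=\frac{2\gamma^{p-1}\lambda^p}{(\omega^2+\gamma^2)^p}\,C_p(e).\tag{11}$$

*Step 3: the self-energy.* Apply a field $E=i\Omega A$ along $e$, and let the subscript $+$ denote the frequency $\omega+\Omega$. At frozen $\Sigma$,

$$\langle\delta G^<\rangle=f_+\langle\delta G^A\rangle-f\langle\delta G^R\rangle-A(f-f_+)\langle G^R_+v_eG^A\rangle .$$

By (5), the first two terms stay finite as $\Omega\to0$. They become a change of the spectral function at fixed distribution. Such a change preserves detailed balance and does not contribute to $\Lambda$.

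Write $\langle G^<\rangle=i\rho^<$ and $\langle G^>\rangle=-i\rho^>$. To leading order in $\lambda$, the equilibrium values are $\rho^<=f\rho$ and $\rho^>=(1-f)\rho$, with $\rho=2\gamma/(\omega^2+\gamma^2)$. The third term above gives

$$\delta\rho^<=-\delta\rho^>=f(1-f)\rho\,\varphi,\qquad\rho\,\varphi=\beta E\,B_e^{RA}.\tag{12}$$

The Hartree–Fock self-energy is static and Hermitian, so it does not contribute to $\Lambda$ either. At second order, on each ion,

$$-i\Sigma^<(\omega_1)=U^2\!\int\!\frac{d\omega_3d\omega_4}{(2\pi)^2}\big[\rho_3^<\,{\rm tr}(\rho_4^<\rho_2^>)-\rho_3^<\rho_2^>\rho_4^<\big],$$

where $\omega_2=\omega_3+\omega_4-\omega_1$. The expression for $i\Sigma^>$ follows by exchanging $<$ and $>$. We insert (12) into $\Lambda=-i(1-f)\delta\Sigma^<-if\,\delta\Sigma^>$ and obtain

$$\Lambda(\omega_1)=U^2\!\int\!\frac{d\omega_3d\omega_4}{(2\pi)^2}\,w\,\rho_2\rho_3\rho_4\big[(N_s-1)\varphi_3+{\rm tr}(\varphi_4-\varphi_2)-(\varphi_4-\varphi_2)\big],$$

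with

$$w=(1-f_1)(1-f_2)f_3f_4=\prod_{i=1}^4\frac1{2\cosh(\beta\omega_i/2)} .$$

Both $\rho$ and, by (11), $\varphi$ are even in $\omega$. The substitution $\omega_2\leftrightarrow-\omega_4$ preserves the frequency constraint and the weight, so the terms in $\varphi_4-\varphi_2$ integrate to zero. Equations (6) and (11) now give

$$\sigma^{\rm vc}_{ee}=U^2\Big[(-1)^{p+1}\kappa_p\,\lambda^{2p}\sum_s(N_s-1)\,{\rm tr}\,P_sC_p(e)^2+O(\lambda^{2p+1})\Big]+O(U^3),\tag{13}$$

$$\kappa_p=4\beta\gamma^{2p-2}\!\int\!\frac{d\omega_1d\omega_3d\omega_4}{(2\pi)^3}\,\frac{w\,\rho_2\rho_4}{(\omega_1^2+\gamma^2)^p(\omega_3^2+\gamma^2)^p}>0 .$$

The sum over ions is positive. For small $\lambda$ the coefficient of $U^2$ is therefore nonzero, at every positive temperature. This completes (b).

**Application to CEF doublets:**

Consider a time-reversal-symmetric crystal with one ion per cell and one Kramers doublet. The operators on the doublet are the identity and the three pseudospin components. By (a), a direction is free of corrections at all frequencies if its representation occurs in neither. By (b), it is free of dc corrections if its representation does not occur in the pseudospin.

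The table gives the result for the 21 noncentrosymmetric point groups. A doublet is of "type 3/2" if the threefold rotation acts on it as $-1$.

| Point group | Doublet | No correction at any frequency | No correction at dc only |
|---|---|---|---|
| $T_d$ | $\Gamma_6,\Gamma_7$ | $x,y,z$ | – |
| $C_{3h},D_{3h}$ | not type 3/2 | $x,y,z$ | – |
| $C_3,D_3,C_{3v},C_6,D_6,C_{3h},D_{3h}$ | type 3/2 | $x,y$ | – |
| $C_{6v}$ | type 3/2 | $x,y$ | $z$ |
| $S_4,D_{2d}$ | any | $z$ | – |
| $C_{2v},C_{4v}$ | any | – | $z$ |
| $C_{3v},C_{6v}$ | not type 3/2 | – | $z$ |
| all other cases | | – | – |

In $C_{4v}$, for instance, the pseudospin transforms as $A_2+E$ and the current as $A_1+E$. For a single-doublet model of CePt$_3$Si, the bubble thus gives the full DMFT dc conductivity along the polar axis. Corrections are allowed in the optical response along that axis, and at all frequencies in the plane.

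Inversion symmetry of the crystal is not enough when the ions are off centre. For two ions on polar sites exchanged by inversion, $M(e)=e_z(P_1-P_2)$ is a local vector. It is not a multiple of $P$, so even the dc conductivity along $z$ is unprotected. This is the geometry of CeRh$_2$As$_2$ and UTe$_2$.

## III. Conclusion

We have determined exactly which symmetry types guarantee that the Kubo bubble is the full conductivity in the local approximation. At finite frequency, the CEF states must carry no local vector along the current. In the dc limit, Eq. (5) also removes a local vector proportional to the identity. This protects the polar axis of several noncentrosymmetric groups, a single doublet with the symmetry $\theta$, and every Anderson lattice with one spin-conserving $f$ orbital per cell. The parity condition of Ref. [4] is a special case.

The results concern single-site DMFT with Peierls coupling to the field. Necessity means that some model of the given type has a correction, while a particular model may have further cancellations. The optical examples are closed systems and are treated exactly for every $U>0$, including $U=\infty$. The dc examples use a reservoir and are established at order $U^2$. We have not shown that the dc condition remains necessary if only closed systems are admitted. Its sufficiency holds with or without a reservoir and at any interaction strength.
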